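\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Affine pavings for Bott--Samelson fibers]{Affine pavings for Bott--Samelson fibers of wavefront spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a spherical subgroup of a complex reductive group $G$. The closures of the $H$-orbits in the flag variety of $G$ are studied by means of proper maps of Bott--Samelson type. For Schubert varieties, the fibers of these maps are known to be paved by affine spaces. We prove that this remains true whenever $G/H$ is wavefront, in particular for all symmetric varieties and for the Gan--Gross--Prasad varieties. We also prove the analogous statement for affine flag varieties. The proof relies on contracting cocharacters, which Mars and Springer, and Chen and Yi, obtained for symmetric varieties from the involution. We construct them for every wavefront variety, and we show that their existence in the affine setting characterizes the wavefront property.
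\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maps of Bott--Samelson type}
Let $G$ be a connected reductive group over $\mathbb{C}$ and let $H\subset G$ be a {\em spherical} subgroup. This means that $BH$ is open in $G$ for some Borel subgroup $B$, which we fix. We write $X=G/H$ and $x_0=H\in X$. The group $H$ has finitely many orbits on $G/B$. Take a closed orbit, with preimage $Y\subset G$, and minimal parabolic subgroups $P_1,\ldots,P_r\supsetneq B$. Multiplication gives a proper $H$-equivariant map with smooth source
\begin{equation}
\label{eq-BS}
Y\times^BP_1\times^B\cdots\times^BP_r/B\longrightarrow G/B.
\end{equation}
For $H=B$, these are the maps of Bott and Samelson. If $H$ is a {\em symmetric} subgroup (the identity component of the fixed point group of an involution), every orbit closure is the image of a generically finite map of this form \cite{RS}. Such maps underlie the study of singularities of orbit closures and its applications to real groups (see, e.g., \cite{BE,Brion,EWY,LV}). Their affine analogues describe the Hecke action on the loop space of $X$ (see \cite{BZSV,CY}). This paper is concerned with their fibers.

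\subsection{The variety $\mathcal{X}_{P,\underline{J},\mathcal{Y}}$}
\label{section-1-2}
Let $F=\mathbb{C}((t))$ and $O=\mathbb{C}[[t]]$. We treat two cases together.
\begin{itemize}
\item {\em Finite case.} We set $\hat G=G$ and $\hat H=H$. A {\em type} is a set of simple roots.
\item {\em Affine case.} We assume that $G$ is semisimple and simply connected and that $H$ is connected and reductive. We set $\hat G=G(F)\rtimes\mathbb{C}^*$ and $\hat H=H(F)\rtimes\mathbb{C}^*$, where $s\in\mathbb{C}^*$ acts by the {\em rotation} $t\mapsto st$. A {\em type} is a set $J$ of affine simple roots generating a finite reflection group. A {\em parabolic subgroup} of type $J$ is a conjugate of $P_J\rtimes\mathbb{C}^*$, where $P_J\subset G(F)$ is the standard parahoric subgroup.
\end{itemize}
Let $\mathcal{P}_J$ be the (ind-)variety of parabolic subgroups of $\hat G$ of type $J$. All varieties carry their reduced structure, and smooth varieties may be disconnected.

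In the finite case, a {\em target} is any smooth closed $H$-stable subvariety $\mathcal{Y}\subset\mathcal{P}_J$. In the affine case, a target is the $H(F)$-orbit of $\{g\in G(O):g(0)\in R\}\rtimes\mathbb{C}^*$, where $R\subset G$ is a parabolic subgroup whose $H$-orbit is closed. This orbit is a partial affine flag variety of $H$. It is $\hat H$-stable, and it is closed in $\mathcal{P}_J$ because $G/H$ is affine. For $R=G$ it is the affine Grassmannian $\mathrm{Gr}_H\subset\mathrm{Gr}_G$.

Let $\underline{J}=(J_0,\ldots,J_k)$ be a sequence of types such that, for each $i$, one of $J_{i-1},J_i$ contains the other. A {\em gallery} of type $\underline{J}$ is a sequence $(P_0,\ldots,P_k)\in\prod_i\mathcal{P}_{J_i}$ whose consecutive terms satisfy the same inclusions as their types. The galleries with a given first term $P_0=P$ form a smooth, connected, projective variety $\Sigma_{P,\underline{J}}$, which is an iterated bundle of flag varieties.

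\begin{definition}
\label{definition-1}
Given $P\in\mathcal{P}_{J_0}$ and a target $\mathcal{Y}\subset\mathcal{P}_{J_k}$, we set
\[\mathcal{X}_{P,\underline{J},\mathcal{Y}}=\{(P_0,\ldots,P_k)\in\Sigma_{P,\underline{J}}:P_k\in\mathcal{Y}\}.\]
\end{definition}

This is a projective variety, possibly empty, and in general singular and reducible.

\begin{example}
\label{example-1}
(a) If $P_i$ in (\ref{eq-BS}) corresponds to the simple root $\alpha_i$, the fibers of (\ref{eq-BS}) are obtained for $\underline{J}=(\emptyset,\{\alpha_r\},\emptyset,\ldots,\{\alpha_1\},\emptyset)$. Other sequences give the variants of (\ref{eq-BS}) built from larger parabolic subgroups, such as those of \cite{BE}. \\[1mm]
(b) If $H$ is the diagonal of $G=G_1\times G_1$, we recover the fibers of the generalized Bott--Samelson maps of $G_1$ and of its loop group. \\[1mm]
(c) In the affine case with $\mathcal{Y}=\mathrm{Gr}_H$, the cohomology groups of these varieties are the stalks of Hecke translates of the constant sheaf on $X(O)\subset X(F)$.
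\end{example}

\subsection{Statement of main results}
Following \cite{DLP}, an {\em $\alpha$-partition} of a variety is a finite ordered partition whose initial unions are closed. It is an {\em affine paving} if its members are isomorphic to affine spaces.

The fibers of Bott--Samelson maps for Schubert varieties have affine pavings; see \cite{Gaussent}, and \cite{Haines}, \cite[\S4.1]{JMW} for affine and parabolic versions. For symmetric subgroups, the odd rational cohomology of the fibers vanishes by the work of G.~Lusztig and D.~Vogan \cite{LV} in the finite case, and of T.-H.~Chen and L.~Yi \cite{CY} in the affine case. To our knowledge, whether these fibers have affine pavings was open, apart from special families where they can be described explicitly.

\begin{remark}
For Schubert varieties one builds the gallery one step at a time, and each step cuts a projective line into a point and an affine line. This method already fails for $SO_3\subset SL_3$. Let $l\subset\mathbb{P}^2$ be a line meeting the invariant conic in two points. The triples $(p,l',p')$ such that $p\in l\cap l'$ and $l'$ is tangent to the conic at $p'$ form a variety as in Definition~\ref{definition-1}. The first step $(p,l',p')\mapsto p$ is a double cover of $l$ with two branch points, so it produces a stratum isomorphic to $\mathbb{C}^*$.
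\end{remark}

Let $T\subset B$ be a maximal torus and let $\Lambda$ be the lattice of weights of the $B$-semi-invariant rational functions on $X$. The $G$-invariant valuations of $\mathbb{C}(X)$ form a polyhedral cone $\mathcal{V}\subset\mathrm{Hom}(\Lambda,\mathbb{Q})$. It contains the image $\mathcal{V}_0$ of the antidominant chamber of $X_*(T)\otimes\mathbb{Q}$. Following Y.~Sakellaridis and A.~Venkatesh \cite[\S2.1]{SV}, one calls $X$ {\em wavefront} if $\mathcal{V}=\mathcal{V}_0$. All symmetric varieties are wavefront. So are $G/B$, $G_2/SL_3$, the variety $PGL_2^3/PGL_2$, and the Gan--Gross--Prasad varieties $(GL_{n+1}\times GL_n)/GL_n$ and $(SO_{n+1}\times SO_n)/SO_n$.

\begin{theorem}
\label{theorem-1}
Assume that $G/H$ is wavefront. Then, in the finite case as well as in the affine case, every variety $\mathcal{X}_{P,\underline{J},\mathcal{Y}}$ admits an affine paving.
\end{theorem}

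By \cite[\S1.7--1.10]{DLP}, it follows that the integral homology of $\mathcal{X}_{P,\underline{J},\mathcal{Y}}$ is free, concentrated in even degrees, and isomorphic to the Chow groups. Each irreducible component contains a dense cell, hence is rational. With \cite{RS} and Example~\ref{example-1}\,(a), we get:

\begin{corollary}
Let $H\subset G$ be a symmetric subgroup, of any type. Every $H$-orbit closure in $G/B$ is the image of a smooth projective $H$-variety under a generically finite equivariant map whose fibers all admit affine pavings.
\end{corollary}

The proof of Theorem~\ref{theorem-1} rests on the following notion. A {\em cocharacter} of $\hat G$ is an algebraic homomorphism from $\mathbb{C}^*$ to a parabolic subgroup. In the affine case, we call it {\em positive} if its projection to the rotation group has positive degree. In the finite case, every cocharacter is called positive. We write $\hat{\mathfrak{g}},\hat{\mathfrak{h}},\mathfrak{p}$ for the Lie algebras of $\hat G,\hat H,P$.

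\begin{definition}
\label{definition-2}
A cocharacter $\lambda$ is {\em good} for the parabolic subgroup $P$ if it is positive, takes values in $\hat H\cap P$, and has only negative weights on the normal space
\[N_P=\hat{\mathfrak{g}}/(\hat{\mathfrak{h}}+\mathfrak{p}).\]
We say that property $\mathrm{C}(\hat G,\hat H)$ holds if every parabolic subgroup has a good cocharacter.
\end{definition}

In the finite case, let $\mathfrak{s}$ be a $\lambda$-stable complement of $\mathfrak{h}+\mathfrak{p}$ in $\mathfrak{g}$. Then $\exp(\mathfrak{s})\cdot P$ is a slice to the $H$-orbit of $P$, which $\lambda(s)$ contracts to $P$ as $s\to\infty$. For symmetric subgroups, contracting slices were constructed by J.~G.~M.~Mars and T.~A.~Springer \cite{MS}, and in the affine case by Chen and Yi \cite{CY}. R.~Travkin \cite{Travkin} obtained them in the mirabolic setting. Chen and Yi point out that their construction and that of \cite{MS} depend on the involution, and they leave open the case of other spherical varieties \cite[\S1.2.5]{CY}. Our second result determines when a contraction in the sense of Definition~\ref{definition-2} exists in the affine case.

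\begin{theorem}
\label{theorem-2}
{\rm (a)} If $G/H$ is wavefront, then $\mathrm{C}(\hat G,\hat H)$ holds, in the finite case and in the affine case. \\
{\rm (b)} In the affine case, if $\mathrm{C}(\hat G,\hat H)$ holds, then $G/H$ is wavefront.
\end{theorem}

We do not know whether Theorem~\ref{theorem-1} extends to all spherical varieties, for instance to $SO_{2n+1}/GL_n$. By Theorem~\ref{theorem-2}\,(b), our method cannot give such an extension in the affine case.

\subsection{Organization of the paper}
Section~\ref{section-2} collects facts on cocharacters and their fixed points. In Section~\ref{section-3}, a good cocharacter is used to cut $\mathcal{X}_{P,\underline{J},\mathcal{Y}}$ into smooth pieces, which retract onto the fixed point set. In Section~\ref{section-4}, we identify the fixed point set with varieties of the same kind for a Levi subgroup, and we deduce Theorem~\ref{theorem-1} from Theorem~\ref{theorem-2}\,(a) by induction. The two parts of Theorem~\ref{theorem-2} are proved in Sections~\ref{section-5} and~\ref{section-6}.

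The plan of Sections~\ref{section-3}--\ref{section-4} comes from the work of L.~Fresse \cite{Fresse} on generalized Springer fibers, which builds on that of C.~De Concini, G.~Lusztig and C.~Procesi \cite{DLP}; see also \cite{Mautner}. There, a good grading yields smooth pieces, a torus reduces the problem to a Levi subgroup, and in the remaining case one removes a step of the flag that involves no choice. Good cocharacters take the place of good gradings here. The starting point of Section~\ref{section-5} is an infinitesimal form of the wavefront lemma of \cite{SV}.

\section{Preliminaries on cocharacters}
\label{section-2}

In Sections~\ref{section-2}--\ref{section-4}, in the finite case, $H$ may be any closed subgroup of $G$. In the affine case, parabolic subgroups are pro-algebraic, and they act on stable finite-dimensional subvarieties of $\mathcal{P}_J$ through algebraic quotients. We refer to \cite{Kumar} for these facts and for the Bruhat decomposition.

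\subsection{Basic setting}
\label{section-2-1}
Let $\lambda$ be a positive cocharacter. It is conjugate to a cocharacter of $\hat T$, where $\hat T=T$ in the finite case and $\hat T=T\times\mathbb{C}^*$ in the affine case. Its weight spaces $\hat{\mathfrak{g}}_n$ are finite-dimensional. There is a parabolic subgroup $Q=L\ltimes U_Q$ such that
\[\mathfrak{q}=\prod_{n\geq0}\hat{\mathfrak{g}}_n\quad\mbox{and}\quad\mathfrak{l}=\hat{\mathfrak{g}}_0.\]
The group $L$ is the centralizer of $\lambda$ in $Q$. In both cases it is a connected reductive algebraic group. A superscript $\lambda$ denotes fixed points.

\begin{lemma}
\label{lemma-1}
Let $\Omega\subset\mathcal{P}_J$ be a $Q$-orbit. \\
{\rm (a)} The map $y\mapsto\lim_{s\to0}\lambda(s)y$ is a morphism $\Omega\to\Omega^\lambda$. \\
{\rm (b)} $\Omega^\lambda$ is a single $L$-orbit, and $P'\mapsto P'\cap L$ identifies it with a partial flag variety of $L$. The sets $\Omega^\lambda$ are the connected components of $\mathcal{P}_J^\lambda$.
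\end{lemma}

\begin{proof}
For the finite case see \cite[\S2.2]{Fresse}; the argument is the same in both cases. We may assume that $\lambda$ takes values in $\hat T$. By the Bruhat decomposition, $\Omega=U_QL\cdot P'$ with $P'\supset\hat T$. The group $L\cap P'$ is parabolic in $L$. For $u\in U_Q$ and $\ell\in L$, the limit of $\lambda(s)u\ell\cdot P'$ is $\ell\cdot P'$. Thus $\Omega^\lambda=L\cdot P'$, and the limit map is the projection $Q/(Q\cap P')\to L/(L\cap P')$. Finally, the sets $\Omega^\lambda$ are closed and connected, and a finite-dimensional subvariety of $\mathcal{P}_J$ meets only finitely many of them.
\end{proof}

The same statement and proof apply to the partial affine flag varieties of any connected reductive group, in particular of $H$ in the affine case.

\subsection{Attracting sets}
Let $\Sigma$ be a smooth projective variety with an action of $\mathbb{C}^*$. For a connected component $C$ of the fixed point set, let $C^+$ be the set of points whose limit at $0$ lies in $C$. By \cite{BB1,BB2}, the sets $C^+$ are smooth and form an $\alpha$-partition of $\Sigma$, and the limit map $\rho:C^+\to C$ is an affine bundle. The next lemma is standard (cf. \cite[\S1.5]{DLP}).

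\begin{lemma}
\label{lemma-2}
Let $Z\subset C^+$ be a smooth, closed, $\mathbb{C}^*$-stable subvariety. If $Z\cap C$ admits an affine paving, then so does $Z$.
\end{lemma}

\begin{proof}
First consider a smooth affine variety $\mathrm{Spec}\,R$, with $R=\bigoplus_{n\geq0}R_n$ and $\mathrm{Spec}\,R_0$ connected. Put $I=R_{>0}$. The fixed point set $\mathrm{Spec}\,R_0$ is smooth, so $E=I/I^2$ is a projective graded $R_0$-module. A graded section $E\to I$ induces a surjection $\mathrm{Sym}_{R_0}E\to R$. It is bijective, because its source is a domain of the same dimension as $R$. Hence $\mathrm{Spec}\,R$ is a vector bundle over $\mathrm{Spec}\,R_0$.

Now $\rho$ restricts to an affine morphism $Z\to Z\cap C$. Applying the above over connected affine open subsets of $Z\cap C$, we see that this morphism is smooth. The preimage of a cell of $Z\cap C$ is therefore smooth and affine, so it is a vector bundle over the cell. By the Quillen--Suslin theorem, it is an affine space.
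\end{proof}

\subsection{Fixed galleries}
Assume that $\lambda$ takes values in $P$, so that it acts on $\Sigma=\Sigma_{P,\underline{J}}$.

\begin{lemma}
\label{lemma-3}
Let $\Omega_i\subset\mathcal{P}_{J_i}$ be $Q$-orbits such that $C=\Sigma\cap\prod_i\Omega_i^\lambda$ is nonempty. Then $(P_i)_i\mapsto(P_i\cap L)_i$ is an isomorphism from $C$ onto a variety $\Sigma_{P\cap L,\underline{J}'}$ of galleries of $L$. The sets $C$ so obtained are the connected components of $\Sigma^\lambda$, and $C^+=\Sigma\cap\prod_i\Omega_i$.
\end{lemma}

\begin{proof}
Identify $\Omega_i^\lambda$ with a partial flag variety of $L$, of type $J'_i$ say. Suppose that $J_{i-1}\subset J_i$. Since $C\neq\emptyset$, the projection $\mathcal{P}_{J_{i-1}}\to\mathcal{P}_{J_i}$ maps $\Omega_{i-1}^\lambda$ to $\Omega_i^\lambda$. The resulting map is $L$-equivariant, so it is the natural projection between partial flag varieties of $L$. Hence, for $P_{i-1}\in\Omega^\lambda_{i-1}$ and $P_i\in\Omega_i^\lambda$, we have $P_{i-1}\subset P_i$ if and only if $P_{i-1}\cap L\subset P_i\cap L$. The case $J_{i-1}\supset J_i$ is symmetric. This proves the first assertion, and shows that $C$ is connected. The rest follows from Lemma~\ref{lemma-1}.
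\end{proof}

\subsection{Averaging}
Let $\Gamma$ be a pro-algebraic group which is an extension of a linear algebraic group by a pro-unipotent group. Closed subgroups of parabolic subgroups of $\hat G$, or of $G(O)\rtimes\mathbb{C}^*$, are of this form. By \cite{HM}, $\Gamma$ has a reductive algebraic subgroup containing a conjugate of each reductive subgroup. In particular, the maximal tori of $\Gamma$ are conjugate.

\begin{lemma}
\label{lemma-4}
Let $N$ be a rational $\Gamma$-module, and let $A\subset\Gamma$ be a torus or a finite cyclic group. If some cocharacter of $\Gamma$ has only negative weights on $N$, then there is such a cocharacter which commutes with $A$.
\end{lemma}

\begin{proof}
The group $A$ normalizes a maximal torus $S$ of $\Gamma$. This is clear if $A$ is a torus. If $A$ is cyclic, apply \cite[Theorem 7.5]{Steinberg} in a maximal reductive subgroup containing $A$. By conjugacy of maximal tori, the set of cocharacters of $S$ having only negative weights on $N$ is nonempty. It is closed under addition and stable under $A$, which acts on $X_*(S)$ through a finite group. The sum of an $A$-orbit in this set has the required property.
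\end{proof}

In the affine case, the lemma also preserves positivity: it suffices to add to $N$ the inverse of the rotation character.

\section{Smooth pavings from good cocharacters}
\label{section-3}

We write $\Sigma=\Sigma_{P,\underline{J}}$ and $\mathcal{X}=\mathcal{X}_{P,\underline{J},\mathcal{Y}}$. A cocharacter of $\hat H\cap P$ acts on $\Sigma$ and preserves $\mathcal{X}$. This section is devoted to the following statement.

\begin{proposition}
\label{proposition-1}
Let $\lambda$ be good for $P$. \\
{\rm (a)} For each connected component $C\subset\Sigma^\lambda$, the variety $\mathcal{X}\cap C^+$ is smooth. \\
{\rm (b)} If each $\mathcal{X}\cap C$ admits an affine paving, then so does $\mathcal{X}$.
\end{proposition}

\subsection{Preliminaries on targets}

\begin{lemma}
\label{lemma-5}
Let $\lambda$ be a positive cocharacter with values in $\hat H$. \\
{\rm (a)} In the affine case, $\lambda$ is $\hat H$-conjugate to a cocharacter $s\mapsto(\lambda_0(s),s^d)$, where $\lambda_0$ is a cocharacter of $H$ and $d>0$. \\
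{\rm (b)} For every $Q$-orbit $\Omega\subset\mathcal{P}_{J_k}$, the varieties $\mathcal{Y}\cap\Omega$ and $\mathcal{Y}\cap\Omega^\lambda$ are smooth.
\end{lemma}

\begin{proof}
(a) The ind-variety $\mathrm{Gr}_G$ is a union of $\lambda$-stable projective varieties, and one of them meets the closed subset $\mathrm{Gr}_H$. By Borel's theorem, $\lambda$ has a fixed point in $\mathrm{Gr}_H$. Thus a conjugate of $\lambda$ takes values in $H(O)\rtimes\mathbb{C}^*$, and we conclude by conjugacy of maximal tori in this group.

(b) By Lemma~\ref{lemma-1}, $\mathcal{Y}\cap\Omega^\lambda$ is a finite union of connected components of $\mathcal{Y}^\lambda$. The variety $\mathcal{Y}\cap\Omega$ is the disjoint union of their attracting sets in $\mathcal{Y}$, and each of these is open in $\mathcal{Y}\cap\Omega$, because the limit map is a morphism. It remains to see that the components of $\mathcal{Y}^\lambda$ and their attracting sets are smooth. In the finite case, this holds because $\mathcal{Y}$ is smooth and projective. In the affine case, they are homogeneous, by (a) and Lemma~\ref{lemma-1} applied to $H$.
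\end{proof}

\subsection{Proof of Proposition~\ref{proposition-1}}
The subspaces $\hat{\mathfrak{h}}$ and $\mathfrak{p}$ are $\lambda$-stable, and $N_P$ has no weight $n\geq0$. Hence $\hat{\mathfrak{g}}_n=(\hat{\mathfrak{g}}_n\cap\hat{\mathfrak{h}})+(\hat{\mathfrak{g}}_n\cap\mathfrak{p})$ for all $n\geq0$, that is,
\begin{equation}
\label{eq-good}
\mathfrak{q}=(\mathfrak{q}\cap\hat{\mathfrak{h}})+(\mathfrak{q}\cap\mathfrak{p}).
\end{equation}
Write $C^+=\Sigma\cap\prod_i\Omega_i$ as in Lemma~\ref{lemma-3}. This smooth variety is stable under $Q\cap P$, and the last term of a gallery defines a $(Q\cap P)$-equivariant morphism $\pi:C^+\to\Omega_k$. We have
\[\mathcal{X}\cap C^+=\pi^{-1}(\mathcal{Y}\cap\Omega_k),\]
where $\mathcal{Y}\cap\Omega_k$ is smooth (Lemma~\ref{lemma-5}) and stable under $Q\cap\hat H$.

Let $\sigma\in\mathcal{X}\cap C^+$ and $y=\pi(\sigma)$. The image of $d\pi_\sigma$ contains $(\mathfrak{q}\cap\mathfrak{p})\cdot y$. The tangent space of $\mathcal{Y}\cap\Omega_k$ at $y$ contains $(\mathfrak{q}\cap\hat{\mathfrak{h}})\cdot y$. By (\ref{eq-good}), these two subspaces span $\mathfrak{q}\cdot y=T_y\Omega_k$. Thus $\pi$ is transversal to $\mathcal{Y}\cap\Omega_k$, which proves (a).

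The sets $\mathcal{X}\cap C^+$ form an $\alpha$-partition of $\mathcal{X}$. Part (b) follows by applying Lemma~\ref{lemma-2} to each of them. \qed

\section{Reduction to Levi subgroups}
\label{section-4}

The goal of this section is the next proposition. Together with Theorem~\ref{theorem-2}\,(a), it proves Theorem~\ref{theorem-1}.

\begin{proposition}
\label{proposition-2}
If $\mathrm{C}(\hat G,\hat H)$ holds, then every variety $\mathcal{X}_{P,\underline{J},\mathcal{Y}}$ admits an affine paving.
\end{proposition}

\subsection{Passing to the centralizer}
Let $\lambda$ be good for $P$, let $L$ be as in Section~\ref{section-2-1}, and set $H_L=\hat H\cap L$. The pair $(L,H_L)$ always belongs to the finite case.

\begin{lemma}
\label{lemma-6}
{\rm (a)} For each connected component $C\subset\Sigma^\lambda$, the variety $\mathcal{X}\cap C$ is isomorphic to a variety $\mathcal{X}_{P\cap L,\underline{J}',\mathcal{Y}'}$ relative to the pair $(L,H_L)$. \\
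{\rm (b)} $\mathrm{C}(\hat G,\hat H)$ implies $\mathrm{C}(L,H_L)$.
\end{lemma}

\begin{proof}
(a) Use Lemma~\ref{lemma-3} and take $\mathcal{Y}'=\mathcal{Y}\cap\Omega_k^\lambda$. This is a closed $H_L$-stable subvariety of a partial flag variety of $L$. It is smooth by Lemma~\ref{lemma-5}, so it is a target.

(b) Let $P_L\subset L$ be a parabolic subgroup. Then $P'=P_LU_Q$ is a parabolic subgroup of $\hat G$, which contains the image of $\lambda$. By assumption and Lemma~\ref{lemma-4}, it has a good cocharacter $\mu$ commuting with $\lambda$. As $P'\subset Q$, the cocharacter $\mu$ takes values in $\hat H\cap P'\cap L=H_L\cap P_L$. The normal space $\mathfrak{l}/(\mathfrak{h}_L+\mathfrak{p}_L)$ is the space of $\lambda$-invariants of $N_{P'}$, so $\mu$ has only negative weights on it.
\end{proof}

\subsection{Noncentral good cocharacters}
The reduction to $L$ gains nothing if $\lambda$ is central. The following lemma shows that this can be avoided whenever the first step of the gallery involves a choice.

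\begin{lemma}
\label{lemma-7}
In the finite case, assume $\mathrm{C}(G,H)$. If $P$ is not a Borel subgroup, then it has a good cocharacter which is not central in $G$.
\end{lemma}

\begin{proof}
If $N_P\neq0$, a good cocharacter acts nontrivially on a quotient of $\mathfrak{g}$, so it is not central. If $N_P=0$, every cocharacter of $H\cap P$ is good. Suppose that all of them are central in $G$. Then $(H\cap P)^\circ$ has a central maximal torus, so it is solvable and lies in a Borel subgroup $B'\subset P$. This gives
\[(\mathfrak{h}+\mathfrak{b}')\cap\mathfrak{p}=(\mathfrak{h}\cap\mathfrak{p})+\mathfrak{b}'=\mathfrak{b}'\neq\mathfrak{p},\]
whence $N_{B'}\neq0$. A good cocharacter for $B'$ is then a noncentral cocharacter of $H\cap P$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{proposition-2}}
We start with the finite case. We argue by induction on $\dim G$ and, for a given $G$, by induction on $k$. If $k=0$, then $\mathcal{X}$ has at most one point. Let $k\geq1$.

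\medskip
\noindent
{\it Case 1:} $J_0\subset J_1$.

The term $P_1$ of a gallery is the unique parabolic subgroup of type $J_1$ containing $P$. Forgetting $P_0$ identifies $\mathcal{X}$ with $\mathcal{X}_{P_1,(J_1,\ldots,J_k),\mathcal{Y}}$, which has an affine paving by induction on $k$.

\medskip
\noindent
{\it Case 2:} $J_0\supsetneq J_1$.

Here $P$ is not a Borel subgroup. Lemma~\ref{lemma-7} provides a good cocharacter with $\dim L<\dim G$. By Lemma~\ref{lemma-6} and induction on $\dim G$, each $\mathcal{X}\cap C$ has an affine paving. Proposition~\ref{proposition-1}\,(b) concludes this case.

\medskip
In the affine case, take any good cocharacter for $P$. By Lemma~\ref{lemma-6} and the finite case, each $\mathcal{X}\cap C$ has an affine paving, and we apply Proposition~\ref{proposition-1}\,(b) again. \qed

\section{Good cocharacters for wavefront varieties}
\label{section-5}

We now prove Theorem~\ref{theorem-2}\,(a). We first find a good cocharacter at a point of the affine Grassmannian, after a ramified extension of $F$. Both cases of the theorem are then obtained by descent. In this section $H$ is spherical, and $G$ is any connected reductive group until Section~\ref{section-5-4}.

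\subsection{Review on loops in $X$}
For $\chi\in\Lambda$, let $f_\chi$ be a nonzero rational function on $X$ with $f_\chi(bx)=\chi(b)^{-1}f_\chi(x)$ for all $b\in B$. For $\gamma\in X(F)$, let $v_\gamma(\chi)$ be the order at $t=0$ of $f_\chi(g\gamma(t))$, where $g\in G$ is general. We use the following theorem of D.~Luna and Th.~Vust \cite{LunaVust} (see also \cite[Theorem 8.2.9]{GN}):
\begin{equation}
\label{eq-LV}
\mbox{$\gamma\mapsto v_\gamma$ induces a bijection $G(O)\backslash X(F)\to\mathcal{V}\cap\mathrm{Hom}(\Lambda,\mathbb{Z})$.}
\end{equation}
Replacing $\gamma(t)$ by $\gamma(t^m)$ multiplies $v_\gamma$ by $m$. Moreover,
\begin{equation}
\label{eq-dominant}
v_{\nu(t)x_0}=-\nu|_\Lambda\quad\mbox{for every dominant $\nu\in X_*(T)$.}
\end{equation}
Indeed, a general $g$ can be written $g=bn$, with $b\in B$ and $n$ in the unipotent radical of the opposite Borel subgroup. Then
\[f_\chi(g\nu(t)x_0)=\chi(b)^{-1}\,t^{-\langle\chi,\nu\rangle}\,f_\chi(\nu(t)^{-1}n\nu(t)x_0).\]
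As $\nu$ is dominant, $\nu(t)^{-1}n\nu(t)x_0$ has a limit at $t=0$. For general $n$, this limit lies in $Bx_0$, where $f_\chi$ is regular and does not vanish.

\subsection{Points of the affine Grassmannian}
For $z=gG(O)\in\mathrm{Gr}_G$, let $\Gamma_z$ be the stabilizer of $z$ in $H(F)\rtimes\mathbb{C}^*$. It is a closed subgroup of a conjugate of $G(O)\rtimes\mathbb{C}^*$, and it acts rationally on
\[\mathcal{N}_z=\mathfrak{g}(F)/\big(\mathfrak{h}(F)+\mathrm{Ad}(g)\mathfrak{g}(O)\big).\]
Say that $z$ is {\em good} if $\Gamma_z$ has a positive cocharacter with only negative weights on $\mathcal{N}_z$. This property depends only on the $H(F)$-orbit of $z$.

\begin{lemma}
\label{lemma-8}
Assume that $X$ is wavefront. For every $g\in G(F)$, there is $m\geq1$ such that the point $g(t^m)G(O)$ is good.
\end{lemma}

\begin{proof}
Let $\gamma=g^{-1}x_0$. Since $v_\gamma\in\mathcal{V}=\mathcal{V}_0$, we can find $m\geq1$ and a dominant $\nu\in X_*(T)$ with $mv_\gamma=-\nu|_\Lambda$. By (\ref{eq-LV}) and (\ref{eq-dominant}), there is $\kappa\in G(O)$ such that $g(t^m)^{-1}x_0=\kappa\,\nu(t)x_0$. Then $h=g(t^m)\kappa\,\nu(t)$ lies in $H(F)$, and
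\[g(t^m)G(O)=h\,\nu(t)^{-1}G(O).\]
It remains to check that $z=\nu(t)^{-1}G(O)$ is good. This point is fixed by the rotation group. As $\nu$ is dominant, $\mathrm{Ad}(\nu(t)^{-1})\mathfrak{g}(O)$ contains $\mathfrak{b}(O)$. As $BH$ is open, $\mathfrak{g}(O)=\mathfrak{h}(O)+\mathfrak{b}(O)$. Hence $\mathcal{N}_z$ is a quotient of $\mathfrak{g}(F)/\mathfrak{g}(O)$, on which the rotation has only negative weights.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-2}\,(a) in the finite case}
Let $P\subset G$ be a parabolic subgroup. Choose a cocharacter $\mu$ of $G$ such that
\[P=\{g\in G:\mu(t)g\mu(t)^{-1}\in G(O)\}.\]
By Lemma~\ref{lemma-8}, after replacing $\mu$ by a positive multiple, the point $z=\mu(t)^{-1}G(O)$ is good. The rotation group $A$ is contained in $\Gamma_z$. By Lemma~\ref{lemma-4}, $\Gamma_z$ has a cocharacter which commutes with $A$ and has only negative weights on $\mathcal{N}_z$.

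The centralizer of $A$ in $\Gamma_z$ is $(H\cap P)\times A$. So this cocharacter has the form $s\mapsto(\lambda(s),s^d)$, where $\lambda$ is a cocharacter of $H\cap P$. The space of $A$-invariants of $\mathcal{N}_z$ is $\mathfrak{g}/(\mathfrak{h}+\mathfrak{p})=N_P$. Therefore $\lambda$ is good for $P$. \qed

\subsection{Proof of Theorem~\ref{theorem-2}\,(a) in the affine case}
\label{section-5-4}
Let $P\subset\hat G$ be a parabolic subgroup and set $\mathfrak{p}'=\mathfrak{p}\cap\mathfrak{g}(F)$. There are $g\in G(F)$ and $\xi\in X_*(T)\otimes\mathbb{Q}$ such that $\mathrm{Ad}(g)^{-1}\mathfrak{p}'$ is the sum of $\mathfrak{t}(O)$ and of the spaces $t^n\mathfrak{g}_\beta(O)$, where $\beta$ is a root and $n+\langle\beta,\xi\rangle\geq0$.

Let $m\geq1$ be such that $\nu=m\xi$ is integral. Put $F'=\mathbb{C}((u))$ and $O'=\mathbb{C}[[u]]$, where $u^m=t$, and consider the point
\[z=g\,\nu(u)^{-1}G(O')\in G(F')/G(O').\]
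By Lemma~\ref{lemma-8}, we may choose $m$ so that $z$ is good relative to $F'$. The group $A$ of $m$-th roots of unity, acting by rotation of $u$, fixes $z$. The $A$-invariants of the lattice $\mathrm{Ad}(g\nu(u)^{-1})\mathfrak{g}(O')$ form the subspace $\mathfrak{p}'$. Hence
\[\mathcal{N}_z^A=\mathfrak{g}(F)/(\mathfrak{h}(F)+\mathfrak{p}'),\]
and this space surjects onto $N_P$.

By Lemma~\ref{lemma-4}, $\Gamma_z$ has a positive cocharacter which commutes with $A$ and has only negative weights on $\mathcal{N}_z$. The centralizer of $A$ in $H(F')\rtimes\mathbb{C}^*$ is $H(F)\rtimes\mathbb{C}^*$, where $s$ acts by $t\mapsto s^mt$. This group maps to $\hat H$ by $(h,s)\mapsto(h,s^m)$. Let $\lambda$ be the image of our cocharacter. It normalizes $\mathfrak{p}'$, so it takes values in $P$. It is positive, and it has only negative weights on $\mathcal{N}_z^A$, hence on $N_P$. Thus $\lambda$ is good for $P$. This completes the proof of Theorem~\ref{theorem-2}\,(a), and with it the proof of Theorem~\ref{theorem-1}. \qed

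\section{Necessity of the wavefront condition}
\label{section-6}

In this section we are in the affine case and we assume $\mathrm{C}(\hat G,\hat H)$. Fix a norm on $\mathrm{Hom}(\Lambda,\mathbb{R})$. We prove:

\begin{proposition}
\label{proposition-3}
There is a constant $c$ such that, for all $g\in G(F)$, the distance from $v_{g^{-1}x_0}$ to $\mathcal{V}_0$ is at most $c$.
\end{proposition}

This implies Theorem~\ref{theorem-2}\,(b). Indeed, every loop in $X$ lifts to $G$ over a finite extension of $F$. By (\ref{eq-LV}), every element of $\mathcal{V}$ therefore has a positive multiple of the form $v=v_{g^{-1}x_0}$. Applying the proposition to $g(t^n)$, we see that $nv$ stays at bounded distance from the polyhedral cone $\mathcal{V}_0$ as $n\to\infty$. Hence $v\in\mathcal{V}_0$.

\subsection{Loops defined by cocharacters}
For a cocharacter $\nu$ of $G$, put $v_\nu=v_{\nu(t)x_0}$. We extend this notation to rational cocharacters by homogeneity. Let $\|\nu\|$ be the norm given by the Killing form, and let $P_\nu$ be the parabolic subgroup of $G$ on whose Lie algebra $\mathfrak{p}_\nu$ the weights of $\nu$ are nonnegative.

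\begin{lemma}
\label{lemma-9}
{\rm (a)} There is a constant $c_0$ such that $\|v_\xi-v_\eta\|\leq c_0\|\xi-\eta\|$ whenever $\xi,\eta$ are rational cocharacters of the same maximal torus. \\
{\rm (b)} If $\mathfrak{g}=\mathfrak{h}+\mathfrak{p}_\eta$, then $v_\eta\in\mathcal{V}_0$.
\end{lemma}

\begin{proof}
(a) Since $X$ is affine, $\Lambda\otimes\mathbb{Q}$ is spanned by finitely many weights $\chi$ for which $f_\chi$ is regular. For such a weight, $v_\gamma(\chi)$ is the minimal order of $f(\gamma(t))$ as $f$ runs over the $G$-module $V_\chi\subset\mathbb{C}[X]$ generated by $f_\chi$. Decompose $V_\chi$ under the given torus. Then $v_\xi(\chi)$ is the minimum of $-\langle\varpi,\xi\rangle$ over the weights $\varpi$ whose weight space does not vanish at $x_0$. The claim follows.

(b) We may assume that $\eta=a\eta_0a^{-1}$, with $a\in G$ and $\eta_0\in X_*(T)$ dominant. By assumption, $a^{-1}x_0$ lies in the open $P_{\eta_0}$-orbit of $X$. So $a^{-1}x_0=px_0$ for some $p\in P_{\eta_0}$. Since $\eta_0(t)p\,\eta_0(t)^{-1}\in G(O)$, we get $\eta(t)x_0\in G(O)\eta_0(t)x_0$, and (\ref{eq-dominant}) applies.
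\end{proof}

\subsection{Proof of Proposition~\ref{proposition-3}}
Let $P\subset\hat G$ be the stabilizer of $gG(O)$ and let $\lambda$ be good for $P$. Translating $gG(O)$ by $\hat H$ does not change $v=v_{g^{-1}x_0}$. By Lemma~\ref{lemma-5}\,(a), we may thus assume that $\lambda(s)=(\lambda_0(s),s^d)$, with $\lambda_0$ a cocharacter of $H$ and $d>0$.

Put $F'=\mathbb{C}((u))$ and $O'=\mathbb{C}[[u]]$, where $u^d=t$. Since $\lambda$ fixes $gG(O)$, the point $\lambda_0(u)g\,G(O')$ is fixed by rotation of $u$. It is therefore equal to $\nu(u)^{-1}G(O')$ for some cocharacter $\nu$ of $G$. As $\lambda_0$ fixes $x_0$, we obtain $dv=v_\nu$. In other words,
\[v=v_\xi,\quad\mbox{where $\xi=\nu/d$.}\]

Let $y\in\mathfrak{g}$ be a vector of weight $a$ for $\lambda_0$. Choose $n\in\mathbb{Z}$ such that $j=a+nd$ satisfies $0\leq j<d$. The vector $t^ny$ has weight $j\geq0$ for $\lambda$, so it lies in $\hat{\mathfrak{h}}+\mathfrak{p}$. Both $\hat{\mathfrak{h}}$ and $\mathfrak{p}$ contain the derivative of $\lambda$, which spans a complement of $\mathfrak{g}(F)$ in $\hat{\mathfrak{g}}$. Hence $t^ny\in\mathfrak{h}(F)+\mathrm{Ad}(g)\mathfrak{g}(O)$. Applying $\mathrm{Ad}(\lambda_0(u))$, we get
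\[u^jy\in\mathfrak{h}(F')+\mathrm{Ad}(\nu(u)^{-1})\mathfrak{g}(O').\]
Taking the coefficient of $u^j$ shows that $y$ is the sum of an element of $\mathfrak{h}$ and of vectors of weight $\geq-j>-d$ for $\nu$. Consequently,
\begin{equation}
\label{eq-slack}
\mathfrak{g}=\mathfrak{h}+\mathfrak{g}_{\xi>-1},
\end{equation}
where $\mathfrak{g}_{\xi>-1}$ is the sum of the weight spaces of $\xi$ of weight $>-1$.

Choose a maximal torus containing the image of $\nu$, and simple roots for which $\xi$ is dominant. Define a rational cocharacter $\eta$ of this torus by setting, for each simple root $\alpha$,
\[\langle\alpha,\eta\rangle=\left\{\begin{array}{ll}
0 & \mbox{if $\langle\alpha,\xi\rangle<1$,} \\
\langle\alpha,\xi\rangle & \mbox{otherwise.}
\end{array}\right.\]
A negative root $\beta$ with $\langle\beta,\xi\rangle>-1$ involves only simple roots of the first kind. Thus $\mathfrak{g}_{\xi>-1}\subset\mathfrak{p}_\eta$. By (\ref{eq-slack}) and Lemma~\ref{lemma-9}\,(b), we have $v_\eta\in\mathcal{V}_0$. Finally, $\|\xi-\eta\|$ is bounded by a constant depending only on $G$. By Lemma~\ref{lemma-9}\,(a), $\|v-v_\eta\|$ is bounded independently of $g$. This proves Proposition~\ref{proposition-3} and Theorem~\ref{theorem-2}\,(b). \qed

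\begin{thebibliography}{99}

\bibitem{BE} D.~Barbasch and S.~Evens, $K$-orbits on Grassmannians and a PRV conjecture for real groups, J. Algebra 167 (1994).

\bibitem{BZSV} D.~Ben-Zvi, Y.~Sakellaridis, and A.~Venkatesh, Relative Langlands duality, arXiv:2409.04677.

\bibitem{BB1} A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, Ann. of Math. 98 (1973).

\bibitem{BB2} A.~Bia{\l}ynicki-Birula, Some properties of the decompositions of algebraic varieties determined by actions of a torus, Bull. Acad. Polon. Sci. 24 (1976).

\bibitem{Brion} M.~Brion, On orbit closures of spherical subgroups in flag varieties, Comment. Math. Helv. 76 (2001).

\bibitem{CY} T.-H.~Chen and L.~Yi, Singularities of orbit closures in loop spaces of symmetric varieties, arXiv:2310.20006.

\bibitem{DLP} C.~De Concini, G.~Lusztig, and C.~Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, J. Amer. Math. Soc. 1 (1988).

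\bibitem{EWY} L.~Escobar, B.~J.~Wyser, and A.~Yong, $K$-orbit closures and Barbasch--Evens--Magyar varieties, arXiv:1708.06663.

\bibitem{Fresse} L.~Fresse, Existence of affine pavings for varieties of partial flags associated to nilpotent elements, arXiv:1305.3355.

\bibitem{GN} D.~Gaitsgory and D.~Nadler, Spherical varieties and Langlands duality, Mosc. Math. J. 10 (2010).

\bibitem{Gaussent} S.~Gaussent, The fibre of the Bott--Samelson resolution, Indag. Math. 12 (2001).

\bibitem{Haines} T.~J.~Haines, Equidimensionality of convolution morphisms and applications to saturation problems, Adv. Math. 207 (2006).

\bibitem{HM} G.~Hochschild and G.~D.~Mostow, Pro-affine algebraic groups, Amer. J. Math. 91 (1969).

\bibitem{JMW} D.~Juteau, C.~Mautner, and G.~Williamson, Parity sheaves, J. Amer. Math. Soc. 27 (2014).

\bibitem{Kumar} S.~Kumar, Kac--Moody groups, their flag varieties and representation theory, Progr. Math. 204, Birkh\"auser, 2002.

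\bibitem{LunaVust} D.~Luna and Th.~Vust, Plongements d'espaces homog\`enes, Comment. Math. Helv. 58 (1983).

\bibitem{LV} G.~Lusztig and D.~A.~Vogan, Singularities of closures of $K$-orbits on flag manifolds, Invent. Math. 71 (1983).

\bibitem{MS} J.~G.~M.~Mars and T.~A.~Springer, Hecke algebra representations related to spherical varieties, Represent. Theory 2 (1998).

\bibitem{Mautner} C.~Mautner, Affine pavings and the enhanced nilpotent cone, arXiv:1508.06979.

\bibitem{RS} R.~W.~Richardson and T.~A.~Springer, The Bruhat order on symmetric varieties, Geom. Dedicata 35 (1990).

\bibitem{SV} Y.~Sakellaridis and A.~Venkatesh, Periods and harmonic analysis on spherical varieties, Ast\'erisque 396 (2017).

\bibitem{Steinberg} R.~Steinberg, Endomorphisms of linear algebraic groups, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Travkin} R.~Travkin, Mirabolic Robinson--Schensted--Knuth correspondence, arXiv:0802.1651.

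\end{thebibliography}

\end{document}
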